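\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rt}{\mathrm R}
\newcommand{\Mf}{\mathrm M}
\newcommand{\E}{\mathsf E}
\newcommand{\Gb}{\overline G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Dynamic Wholesale Pricing beyond Weibull Demand:\\ When Do Markov Equilibria Exist?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A manufacturer and a retailer trade for finitely many periods and learn about demand from censored sales.
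\citet{DSV} formulate this game for the newsvendor family of distributions and prove that it has a Markov perfect equilibrium when demand is Weibull with a gamma prior.
We determine how far existence extends.
A pure subgame perfect equilibrium exists for every family of full-support demand densities and every prior with finite mean demand.
In the newsvendor family, it can be chosen to be Markov outside a meager set of beliefs, which are isolated if the distribution is piecewise analytic.
When the horizon is at most three, no exceptional beliefs are needed.
This bound is sharp: for a smooth newsvendor distribution with a gamma prior, no Markov perfect equilibrium exists at any longer horizon, even in mixed strategies.
Finally, arbitrarily small public shocks to the retail price and the production cost restore a Markov perfect equilibrium and make the equilibrium outcome unique, for all these demand models and all horizons.

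\medskip\noindent
\textbf{Keywords:} wholesale pricing; censored demand; Bayesian learning; equilibrium existence; Markov strategies.
\end{abstract}

\section{Introduction}

A stockout hides the size of demand, so a retailer's order determines how much is learned from the day's sales.
When sales data are shared with the manufacturer, the order also affects future wholesale prices.
It is natural to describe such a relationship by a Markov perfect equilibrium (MPE), in which both firms act on their common posterior belief alone.

\citet{DSV} introduce this game for demand distributions of the form $1-\exp(-\theta\ell(y))$, with a gamma prior on $\theta$.
Their main theorem gives an MPE when $\ell(y)=y^k$.
Its proof uses a scale invariance that removes the continuous part of the state, and this is not available for other functions $\ell$.
One would like to know whether the theorem holds for every $\ell$, and whether an equilibrium exists at all without conjugacy.
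We answer both questions.

\begin{enumerate}
\item \textbf{Existence for general demand.}
A pure subgame perfect equilibrium exists without any parametric assumption on demand or on the prior.
For every $\ell$, history dependence can be confined to a meager set of beliefs, and to isolated beliefs if $\ell$ is piecewise analytic.

\item \textbf{A sharp horizon for Markov equilibria.}
The statement that every newsvendor model has an MPE is true for horizons $T\le3$ and false for every $T\ge4$.
The counterexample is infinitely differentiable and also excludes mixed Markov strategies.

\item \textbf{Existence and uniqueness under shocks.}
If the retail price and the production cost fluctuate with a joint density, however concentrated, then an MPE exists for general demand and every horizon.
All subgame perfect equilibria then have the same outcome.
\end{enumerate}

Section~\ref{s:lit} discusses earlier work and Section~\ref{s:model} sets up the game.
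Sections~\ref{s:exist} and~\ref{s:shocks} state the results, Section~\ref{s:concl} lists open questions, and Section~\ref{s:proofs} gives the proofs.

\section{Literature Review}\label{s:lit}

The model is due to \citet{DSV}, who also prove uniqueness for exponential demand.
It combines the pricing game of \citet{LP01} with the conjugate families of \citet{BF}, and its Weibull analysis builds on the scaling argument of \citet{LP99}.
\citet{Han} treats a two-period model with a constant wholesale price.
We know of no existence result for the game of \citet{DSV} outside the Weibull--gamma case.

Continuous deterministic games of perfect information have pure subgame perfect equilibria \citep{Harris,HL87}.
Chance moves can destroy existence \citep{HRR,LM}, and \citet{HS} recover it when they are atomless.
That hypothesis fails here, because a stockout leads to a single posterior with positive probability.
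We use the backward induction on payoff correspondences developed in these papers, with promised payoffs as in \citet{APS}.
Following \citet{HS}, we obtain measurable strategies from a theorem of \citet{Mertens}.
The method works in our setting because the stockout is the only atom.

That Markov equilibria may fail to exist with a continuum of states has been known since \citet{PY}; see also \citet{HL88}.
Our task is to produce such a failure when payoffs and transitions in all periods are generated by the single function $\ell$.

The use of payoff shocks to regularize games goes back to \citet{Harsanyi}.
It is applied to Markov equilibria by \citet{DS}, \citet{Duggan}, and \citet{BMM}.
Our shocks are two-dimensional, while actions are continuous and the belief transition keeps its atom.

\section{Problem Formulation}\label{s:model}

In each period $t=1,\dots,T$, the manufacturer $\Mf$ (she) sets a price $w\in W=[\underline w,\overline w]$.
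The retailer $\Rt$ (he) then orders $q\ge0$, and both observe the sales $\min(D_t,q)$.
Unsold units perish.
As in the main theorem of \citet{DSV}, the production cost $c$ and the retail price $p$ satisfy $0<\underline w\le c<p\le\overline w$.

A \emph{demand model} consists of a prior $\phi$ on a standard Borel space and a jointly Borel family of densities $f(y\mid\theta)$ on $\R_+$.
Demands are i.i.d.\ given $\theta$.
We assume that each distribution function $F(\cdot\mid\theta)$ is strictly increasing on $\R_+$ and that $\E D<\infty$.

A belief is a probability density $\xi$ with respect to $\phi$ whose mean demand $\mu(\xi)$ is finite.
Beliefs form a Polish space $X$ under the norm $\|\xi\|=\int(1+\E[D\mid\theta])\,|\xi(\theta)|\,\phi(d\theta)$.
Let $g$, $G$, and $\Gb=1-G$ be the predictive density, distribution function, and survival function.
The posteriors after an uncensored observation $y<q$ and after a stockout are
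\[
\xi^{y}=\frac{\xi\,f(y\mid\cdot)}{g(y\mid\xi)},\qquad
\xi^{>q}=\frac{\xi\,(1-F(q\mid\cdot))}{\Gb(q\mid\xi)} .
\]
On the null event where the first formula does not define an element of $X$, put $\xi^y=\xi$.
The expected one-period profits $\Pi=(\Pi^\Rt,\Pi^\Mf)$ are
\[
\Pi^\Rt(\xi,w,q)=p\int_0^q\Gb(y\mid\xi)\,dy-wq,\qquad \Pi^\Mf(\xi,w,q)=(w-c)q .
\]

A \emph{newsvendor model} is a demand model with $F(y\mid\theta)=1-\exp(-\theta\ell(y))$ and a gamma prior of shape $a_1$ and rate $b_1$.
Here $\ell$ is an increasing bijection of $\R_+$, differentiable on $(0,\infty)$.
Beliefs are then pairs $(a,b)\in A\times B$, where $A=\{a_1,a_1+1,\dots\}$ and $B=[b_1,\infty)$, and
\[
\Gb(y\mid a,b)=(1+\ell(y)/b)^{-a}.
\]
An uncensored observation $y$ leads to $(a+1,b+\ell(y))$, and a stockout leads to $(a,b+\ell(q))$.
The mean $\mu(a,b)$ is finite and continuous in $b$, by dominated convergence.

A history $h$ lists past prices, orders, and sales, and determines a belief $\xi(h)$.
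Strategies are Borel functions of the history and, for the retailer, of the current price.

\begin{definition}\label{d:eq}
A strategy pair is a \emph{subgame perfect equilibrium} (SPE) if there are finite Borel functions $V_t=(V_t^\Rt,V_t^\Mf)$ of the history, with $V_{T+1}=0$, such that the payoffs
\[
u_t(h,w,q)=\Pi(\xi(h),w,q)+\E\bigl[V_{t+1}(h,w,q,\min(D,q))\mid\xi(h)\bigr]
\]
satisfy the following for all $t$ and $h$:
\begin{enumerate}[label=(\roman*),nosep]
\item at every $w\in W$, the retailer's order maximizes $u_t^\Rt$;
\item the manufacturer's price maximizes $u_t^\Mf$, given the retailer's strategy;
\item $V_t(h)$ is the resulting value of $u_t$.
\end{enumerate}
For mixed strategies, (i) and (ii) hold with probability one and (iii) holds in expectation.
An \emph{MPE} is defined in the same way, with the belief in place of the history.
\end{definition}

For newsvendor models and pure strategies, this is the notion of MPE used by \citet{DSV}.

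\section{Existence of Equilibrium and the Role of the Horizon}\label{s:exist}

Call $\ell$ \emph{piecewise analytic} if each $[0,y]$ is a finite union of closed intervals, on each of which $\ell$ is the restriction of a function analytic in a neighborhood.

\begin{theorem}\label{t:main}\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item For every demand model and every $T$, there is a pure SPE.
\item For every newsvendor model and every $T$, there are a pure SPE, a pair of Markov strategies, and meager sets $E_t(a)\subset B$ with the following property.
The SPE prescribes the Markov actions in period $1$, immediately after every uncensored observation, and whenever $b_t\notin E_t(a_t)$.
If $\ell$ is piecewise analytic, each $E_t(a)$ has finitely many points in every bounded interval.
\item For every newsvendor model and $T\le3$, there is a pure MPE.
\end{enumerate}
\end{theorem}

For Weibull demand, the theorem of \citet{DSV} shows that the sets $E_t(a)$ can be taken empty.
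In general they cannot, and the bound in (c) is optimal.

\begin{theorem}\label{t:counter}
There are $p>c>0$ and a newsvendor model, with $a_1=2$, $\ell\in C^\infty(\R_+)$, $\ell'>0$, and $\ell(y)=y$ for large $y$, such that the following hold for every $T\ge4$ and $W=[c,\overline w]$.
\begin{enumerate}[label={\rm(\alph*)},nosep]
\item If $\overline w\ge p$, there is no pure MPE.
\item If $\overline w\ge2p$, there is no MPE, pure or mixed.
\end{enumerate}
\end{theorem}

The example turns on a critical rate $b^*$.
With two periods left and $b\le b^*$, a low price induces a highly informative order, whereas for $b>b^*$ no feasible price does.
The retailer's and manufacturer's values are about $(14,24)$ just to the left of $b^*$, and about $(10,9)$ just to the right.
Optimality one period earlier forces the left-hand values to hold at $b^*$ itself.

With three periods left, the manufacturer at $b^*$ then blocks trade, since any stockout would push the belief past $b^*$.
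The retailer's value is therefore $14$ at $b^*$.
Just beyond $b^*$ trade takes place, and his value is $15$.
With four periods left, he wants the smallest order that takes the belief strictly past $b^*$, and no such order exists.

\begin{remark}
The proof imposes equilibrium conditions only at one four-period state and at states reachable from it.
That state can serve as the initial belief, so the failure is not caused by unreachable beliefs.
\end{remark}

\section{Uniqueness under Price and Cost Shocks}\label{s:shocks}

In the \emph{game with shocks}, each period begins with a public draw of the retail price and the cost $(p_t,c_t)$.
The draws are independent over time and independent of $\theta$ and the demands.
Each has a Lebesgue density with compact support in $(0,\infty)^2$.
Markov strategies may depend on the current draw, and the values $V_t$ are computed before it.

\begin{theorem}\label{t:shocks}
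For every demand model and every $T$, the game with shocks has a pure MPE whose values are continuous in the belief.
After every history, every SPE, pure or mixed, has these same values.
For almost every draw, it also has the same order $q$ and the same payment $wq$.
\end{theorem}

The two shocks play different roles.
The retail price shock ensures that the manufacturer can approach each of the retailer's best replies by a small change of price.
The cost shock then removes her own ties.

\section{Concluding Remarks}\label{s:concl}

Existence of a pure equilibrium does not depend on the Weibull form or on conjugacy.
Existence of a Markov equilibrium does require a restriction on the model once there are four periods.

Our counterexample uses the price floor $\underline w=c$, and we do not know whether an MPE can fail to exist when the manufacturer may price far below cost.
We also leave open whether the sets in Theorem~\ref{t:main}(b) can be made countable for every $\ell$, and whether the equilibrium outcome without shocks is unique for all Weibull shapes.

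\section{Proofs}\label{s:proofs}

\subsection{Selection and Integration Theorems}

The integral of a correspondence is the set of integrals of its integrable selections.
The $\limsup$ of a sequence of sets is the set of cluster points of sequences drawn from them.

\begin{theorem}[{\citealp[Corollary~1]{BP}}]\label{t:BP}
Let $S$ and $Z$ be Polish, and let $\Gamma\subset S\times Z$ be Borel with nonempty compact sections $\Gamma_s$.
If $u\colon\Gamma\to\R$ is Borel and upper semicontinuous on each section, then some Borel map selects a maximizer of $u$ on every $\Gamma_s$.
\end{theorem}

\begin{theorem}[\citealp{Aumann,Mertens}]\label{t:int}
Consider correspondences with nonempty compact values in $\R^2$.
\begin{enumerate}[label={\rm(\alph*)},nosep]
\item If $\cF_1,\cF_2,\dots$ on $\R_+$ share an integrable bound, then $\limsup_j\int\cF_j\,dy\subset\int\limsup_j\cF_j\,dy$.
\item Let $S$ be Polish and let $\cF$ be Borel on $S\times\R_+$, with each $\cF(s,\cdot)$ integrably bounded.
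There is a Borel map $k(s,v,y)\in\cF(s,y)$, defined for $v\in\int\cF(s,y)\,dy$, such that $\int k(s,v,y)\,dy=v$.
\end{enumerate}
\end{theorem}

These two statements are usually given for a finite measure, and they transfer to $\R_+$ by a change of variable.

Call a correspondence into $\R^2$ \emph{regular} if it has nonempty values and a closed graph and is locally bounded.
The next lemma is the basic step of \citet{Harris}.

\begin{lemma}\label{l:node}
Let $S$ be Polish, $Z$ compact metric, $\cK$ regular on $S\times Z$, and $i\in\{\Rt,\Mf\}$. Then
\[
\cK^{[i]}(s)=\Bigl\{v\in\bigcup_{z}\cK(s,z): v^i\ge\sup_z\min_{v'\in\cK(s,z)}(v')^i\Bigr\}
\]
is regular.
There are Borel maps $z^*(s,v)\in Z$ and $k(s,v,z)\in\cK(s,z)$, defined for $v\in\cK^{[i]}(s)$, with $k(s,v,z^*(s,v))=v$ and $k^i(s,v,z)\le v^i$ for all $z$.
\end{lemma}

\begin{proof}
The union is regular, and its points with largest $i$-th coordinate satisfy the inequality.
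The minimum is lower semicontinuous in $s$, hence so is the supremum, and the graph is closed.
By Theorem~\ref{t:BP}, select $z^*$ with $v\in\cK(s,z^*)$.
For $z\ne z^*$, let $k$ select a point of $\cK(s,z)$ with smallest $i$-th coordinate.
\end{proof}

Call a payoff correspondence \emph{$n$-bounded} if, for some constant $K$, its elements at each belief satisfy $0\le v^\Rt\le np\mu$ and $|v^\Mf|\le K\mu$.
Suppose that continuation payoffs are $n$-bounded with $n<T$.
Then an order above $\overline q=Tp\mu/\underline w$ gives the retailer a negative payoff, while ordering nothing does not.
So only orders in $[0,\overline q]$ matter.

\begin{lemma}\label{l:period}
Let $S=X$ or $S=A\times B$, and let $\cN$ be regular and $n$-bounded on $S\times\R_+$, with $n<T$.
There are a regular $(n+1)$-bounded $\cE$ on $S$ and Borel maps $w(s,v)$, $q(s,v,w)$, and $k(s,v,w,q)\in\cN(s,q)$, defined for $v\in\cE(s)$, that satisfy {\rm(i)--(iii)} of Definition~\ref{d:eq} with payoffs $\Pi+k$ and value $v$.
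\end{lemma}

\begin{proof}
Parametrize orders by $q/\overline q\in[0,1]$ and apply Lemma~\ref{l:node} to $\Pi+\cN$, for the retailer, with state $(s,w)$.
Apply it again to the result, for the manufacturer, with $Z=W$.
This gives $\cE$, and composing the selections gives the maps.
For $q>\overline q$, use any Borel selection of $\cN$.
The bounds follow from $\Pi^\Rt\le p\mu$, from $q\le\overline q$, and from the option of ordering nothing.
\end{proof}

\begin{lemma}\label{l:cont}
If $\cE$ is regular and $n$-bounded on $X$, then both terms of
\begin{equation}\label{e:N}
\cN(\xi,q)=\int_0^q g(y\mid\xi)\,\cE(\xi^y)\,dy+\Gb(q\mid\xi)\,\cE(\xi^{>q})
\end{equation}
are regular, and $\cN$ is regular and $n$-bounded.
\end{lemma}

\begin{proof}
The bounds hold because the expected posterior mean is $\mu(\xi)$.
The second term is regular because $\xi^{>q}$ is continuous in $(\xi,q)$.
The first is nonempty because $\cE$ has a Borel selection.

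To see that its graph is closed, let $(\xi_j,q_j)\to(\xi,q)$, and pass to a subsequence with $\sum_j\|\xi_j-\xi\|<\infty$.
By Fubini's theorem, $\int\|(\xi_j-\xi)f(y\mid\cdot)\|\,dy=\|\xi_j-\xi\|$.
Hence $\xi_jf(y\mid\cdot)\to\xi f(y\mid\cdot)$ for almost every $y$, and the norms $\|\xi_jf(y\mid\cdot)\|$ share an integrable bound.
Up to a constant, these norms bound the sets $\cF_j(y)=1_{\{y<q_j\}}\,g(y\mid\xi_j)\,\cE(\xi_j^y)$.
For almost every $y$, either $g(y\mid\xi)>0$ and $\xi_j^y\to\xi^y$, or $g(y\mid\xi)=0$ and $\cF_j(y)\to\{0\}$.
In both cases $\limsup_j\cF_j(y)\subset1_{\{y<q\}}\,g(y\mid\xi)\,\cE(\xi^y)$, and Theorem~\ref{t:int}(a) applies.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) Put $\cE_{T+1}=\{0\}$.
Given $\cE_{t+1}$, define $\cN$ by \eqref{e:N} and obtain $\cE_t$ from Lemma~\ref{l:period}.
By Theorem~\ref{t:BP}, each $k\in\cN(\xi,q)$ splits in a Borel way into the two terms of \eqref{e:N}.
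By Theorem~\ref{t:int}(b), the first is the integral of a jointly Borel selection.
Divide these by $g$ and $\Gb$, using a fixed selection of $\cE_{t+1}$ where $g=0$.
This assigns to each sales realization a \emph{promised payoff} in $\cE_{t+1}$ at the new belief, and the promises have expectation $k$.

Start from any promise in $\cE_1$ at the prior.
In each period, play the actions of Lemma~\ref{l:period} and update the promise as described.
Definition~\ref{d:eq} holds with $V_t(h)$ equal to the current promise.

\medskip\noindent
(b) We construct regular correspondences $\cE_t$ on $A\times B$, starting from $\cE_{T+1}=\{0\}$.
Let $\widehat V_t$ be the lexicographic maximum of $\cE_t$, with the retailer's coordinate first.
It is Borel by two applications of Theorem~\ref{t:BP}.
Given $\cE_{t+1}$, put
\begin{equation}\label{e:Nnews}
\cN(a,b,q)=ab^a\int_b^{b+\ell(q)}\frac{\widehat V_{t+1}(a+1,b')}{(b')^{a+1}}\,db'+\Gb(q\mid a,b)\,\cE_{t+1}(a,b+\ell(q)).
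\end{equation}
The integral term is continuous in $(b,q)$, since its integrand is locally bounded.
So Lemma~\ref{l:period} applies and gives a regular $\cE$.

We shrink $\cE$ twice.
Let $h^\Rt(a,b)$ be the largest retailer's payoff in $\cE(a,b)$.
Keep the points that attain it, and take the closure of the resulting graph.
Repeat this on the new correspondence for the manufacturer's coordinate, with maximum $h^\Mf$.
The result is a regular $\cE_t\subset\cE$, which is single-valued wherever $h^\Rt$ and $h^\Mf$ are both continuous.
These functions are upper semicontinuous, so the set $E_t(a)$ of their discontinuity points in $b$ is meager.

Define strategies as in (a), with promise $\widehat V_t$ in period $1$ and after each uncensored observation.
The promise also equals $\widehat V_t(a,b)$ when $b\notin E_t(a)$.
In all these cases the actions are therefore those of one fixed pair of Markov strategies.

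Now let $\ell$ be piecewise analytic.
We use two standard facts \citep{vdD,BM}.
First, bounded subanalytic sets are stable under finite unions, products, differences, closures, and projections.
Second, a bounded function on a compact interval with subanalytic graph is analytic outside a finite set, and has convergent one-sided Puiseux expansions at those points.
Integrating termwise shows that its antiderivative also has a subanalytic graph.

On a compact range of $b$, replacing $\overline q$ by a larger constant does not change $\cE$.
Apart from the antiderivative in \eqref{e:Nnews}, the construction of $\cE_t$ and $\widehat V_t$ then uses only piecewise analytic functions, inequalities, closures, and quantifiers over bounded sets.
By backward induction, $\cE_t$, $\widehat V_t$, $h^\Rt$, and $h^\Mf$ have subanalytic graphs over each compact interval.
Hence $E_t(a)$ is finite in that interval.

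\medskip\noindent
(c) We construct the last three periods for each $a$.
With Markov continuation values, the uncensored term in \eqref{e:Nnews} is always continuous, so only the stockout term needs attention.

\step{Period $T$.}
The retailer's reply is unique.
Writing $z=\ell(q)$, the manufacturer maximizes $\pi(b,z)=(p\Gb-c)\,\ell^{-1}(z)$, where $\Gb=(1+z/b)^{-a}$.
The maximum $V_T^\Mf$ is positive and continuous in $b$, and is attained only at prices $p\Gb\in(c,p)$.
Where $\pi>0$,
\[
\partial_b\log\pi=\frac{p\Gb}{p\Gb-c}\cdot\frac{az}{b(b+z)}
\]
is positive and strictly increasing in $z$.
So the largest maximizer $z(b)$ is nondecreasing.
It is right-continuous because limits of maximizers are maximizers.
Select it.
The retailer's profit at the price $p\Gb$ is continuous in $(b,z)$ and increasing in $z$.
Thus $V_T^\Rt$ is right-continuous and upper semicontinuous in $b$.

\step{Period $T-1$.}
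Now $u^\Mf$ is continuous and $u^\Rt$ is upper semicontinuous in $(b,w,q)$.
So $U(b,w)=\max_qu^\Rt$ is attained and upper semicontinuous.
Given $q$ and $(b_j,w_j)\to(b,w)$, define $q_j$ by $b_j+\ell(q_j)=\max\{b_j,b+\ell(q)\}$.
Right-continuity of $V_T^\Rt$ gives $u^\Rt(b_j,w_j,q_j)\to u^\Rt(b,w,q)$.
Hence $U$ is continuous, and the best replies have a closed graph.
It follows that
\[
\cK(b,w)=\{(U(b,w),u^\Mf(b,w,q)): q\text{ is a best reply to }w\}
\]
is regular.
Let $V_{T-1}$ be the lexicographic maximum of $\cK^{[\Mf]}$, retailer first.
Lemma~\ref{l:node} and Theorem~\ref{t:BP} give Markov actions that support it.
Regularity of $\cK^{[\Mf]}$ implies that $V_{T-1}^\Rt$ is upper semicontinuous, and that
\begin{equation}\label{e:lex}
b_j\to b\ \text{ and }\ V_{T-1}^\Rt(a,b_j)\to V_{T-1}^\Rt(a,b)
\quad\Longrightarrow\quad
\limsup_jV_{T-1}^\Mf(a,b_j)\le V_{T-1}^\Mf(a,b).
\end{equation}

\step{Period $T-2$.}
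Again $u^\Rt$ is upper semicontinuous.
Its maximum over $q$ is attained, Borel in $(b,w)$, and continuous in $w$.
So the set $\Gamma$ of triples $(b,w,q)$ in which $q$ is a best reply is Borel, its sections $\Gamma_b$ are compact, and $u^\Rt$ is continuous on each of them.
Since $\Gb>0$, the function $V_{T-1}^\Rt(a,b+\ell(q))$ is continuous on $\Gamma_b$ too.
By \eqref{e:lex}, $u^\Mf$ is upper semicontinuous on $\Gamma_b$.
Use Theorem~\ref{t:BP} to select a pair $(w,q)$ that maximizes it, and any Borel best reply at the other prices.
\end{proof}

\subsection{Nonexistence with Four Periods}

\paragraph{Fixed ingredients.}
Let $m_0(z)=6(z+z^2)$ on $[0,1]$. Then
\[
m_0(1)=12,\qquad \int_0^1m_0\,dz=5,\qquad \max_z\,(1-z)m_0(z)=4/\sqrt3<2.4 .
\]
For $a\ge3$, the function $(1-az/2)m_0(z)$ has a negative second derivative and a maximizer $z_a\in(0,2/a)$.
Put $r_a=\frac a2\int_0^{z_a}m_0\,dz$ and $\lambda=15-2r_3\in(0,15)$.
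With $N=10^4$, let
\[
\rho(x)=N\log x,\qquad \nu(\sigma)=N\bigl(1-\exp(-\sigma/N)\bigr),\qquad \psi(s)=\rho(4+s)-\rho(4)-\lambda s .
\]
For $x\in[3,75]$, the maximizer of $x\nu(\sigma)-\sigma$ is $\rho(x)\in(0,5N)$.

Choose a smooth function $C$ on $[0,21]$ such that:
\begin{itemize}[nosep]
\item $C(s)=\psi'(1)s^2/2$ on $[0,2]$, $C'>0$ on $(0,21]$, and $C(21)>5N$;
\item $\psi-C$ is maximal exactly at $s=1$ and $s=20$, with negative second derivative at both.
\end{itemize}
To see that this is possible, write $C=\psi-\psi(1)+\psi'(1)/2+e$.
On $[0,2]$, the function $e$ is strictly convex, has minimum $e(1)=0$, and satisfies $e(2)<3000$.
Since $\psi'>385$ on $[0,21]$, it suffices to continue $e$ with $e'>-385$ and $e(21)>5N$, keeping it positive except for a nondegenerate zero at $20$.
The function $\chi(s)=\int_0^sC'(s')/s'\,ds'$ is smooth with $\chi'>0$.

For $j\in\{1,2\}$ and $x\in[3,50]$, define
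\[
\Phi_j(x,s)=\rho(x+s)-\rho(x)-j\lambda s-C(s).
\]
On $[0,2]$ we have $\partial_s^2\Phi_j<0$, and $\partial_s\Phi_j$ changes sign.
Let $s_j(x)\in(0,2)$ be the maximizer on that interval, and $\gamma_j(x)>0$ the maximum.
If $x\ge4$ and $(j,x)\ne(1,4)$, then $\Phi_j(x,s)-\Phi_1(4,s)$ is strictly decreasing in $s$.
As $\Phi_1(4,\cdot)=\psi-C$, it follows for these $(j,x)$ that
\begin{equation}\label{e:short}
s_j(x)\le1,\quad\text{and $s_j(x)$ is the only maximizer of $\Phi_j(x,\cdot)$ on }[0,21].
\end{equation}

\paragraph{The model.}
Let $\delta>0$ be small, and put $Q=1/\delta+\nu(5N)$.
Take $\ell=m^{-1}$, where
\[
\begin{aligned}
m(z)&=m_0(z) &&\text{for }0\le z\le1,\\
m(1+\delta^2\sigma)&=1/\delta+\nu(\sigma) &&\text{for }\delta\le\sigma\le5N,\\
m(s/\delta^2)&=Q+\delta^3\chi(s) &&\text{for }2\delta^2\le s\le21,\\
m(z)&=z &&\text{for }z\ge22/\delta^2 .
\end{aligned}
\]
Fill the three gaps so that $m$ is smooth, $m'>0$ everywhere, and $m'\ge1$ on $[1,1+\delta^3]$.
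Set
\[
c=\frac1{2\delta^3},\qquad p=c(1+\delta^3)^2,\qquad a_1=2,\qquad b_1=\delta^{-3}(1+3\delta).
\]

We describe a belief by $(a,x)$, where $b=\delta^{-3}(1+\delta x)$ and $x\ge3$.
We describe an order by $z=\ell(q)$, and a price by its markup $\omega=w-c\ge0$.
The stockout probability and the expected margin on the last unit are
\[
\Gb(z)=\Bigl(1+\frac{\delta^3z}{1+\delta x}\Bigr)^{-a},\qquad P_a(z)=p\,\Gb(z)-c .
\]
Let $v_n$ denote the values with $n$ periods left.
With $j+1$ periods left, the payoffs are
\[
u^\Rt=\int_0^z(P_a-\omega)\,dm+J_j^\Rt(z),\qquad u^\Mf=\omega m(z)+J_j^\Mf(z),
\]
where
\[
J_j(z)=\Gb(z)\,v_j(a,x+\delta^2z)+\int_0^zv_j(a+1,x+\delta^2\zeta)\,dG(\zeta).
\]

We write $O(\delta^k)$ for a uniform bound.
We write $\cO(\delta^k)$ for a smooth function that is $O(\delta^k)$ together with its derivatives of each order, on the range considered.
By the implicit function theorem, an $\cO(\delta)$ perturbation changes a unique nondegenerate interior maximizer, and the maximum, by $\cO(\delta)$.
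For bounded $x$, $z$, and $s$, Taylor expansion gives
\begin{align}
P_a(z)&=1-\frac{az}{2(1+\delta x)}+\cO(\delta^3), & \Gb(z)&=1+\cO(\delta^3),\label{e:E1}\\
\delta^2P_2(s/\delta^2)&=-s+\cO(\delta), & \Gb(s/\delta^2)&=1-a\delta s+\cO(\delta^2).\label{e:E2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Suppose that there is an MPE, and that either it is pure or $\overline w\ge2p$.
No constant below depends on the equilibrium, on $T$, or on $\overline w$.

We use the following observation repeatedly.
The manufacturer's value is at least her payoff at any price with a unique best reply.
Suppose that one pair of a price and a best reply is strictly better for her than all other such pairs, and that its payoff is a limit of payoffs at prices with unique replies.
Then this pair is played with probability one.

\step{Step 1: A priori bounds.}
Values are nonnegative, since $\omega\ge0$ and the retailer can order nothing.
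For all $x\ge3$ and $a\ge2$, we have $P_a\le P_2\le2$ and
\[
P_2(1)\le2\min\{1,\delta x\},\qquad P_2(1+\delta x)=0,\qquad P_2(3+3\delta x)\le-1 .
\]
Also $m(1+\delta x)\le2\max\{1/\delta,1+\delta x\}$.
With $\bar z=\max\{3+3\delta x,22/\delta^2\}$, these give
\[
\int_0^zP_a\,dm\le28(1+x)-(z-\bar z)^+ .
\]
The next state is at most $x+\delta^2z$, and $\delta^2\bar z\le22+x$.
By induction, $v_n^\Rt+v_n^\Mf\le K_n(1+x)$ for $n\le3$, where $K_0=0$ and $K_n=28+23K_{n-1}$.
Consequently, for bounded $x$ and at most four periods left, every $z>25/\delta^2$ gives the retailer a negative payoff.
We discard these orders.
For the remaining ones, $J_j=O(1)$.

\step{Step 2: Beliefs with $a\ge3$.}
We claim that, for fixed $a\ge3$, $n\le3$, and bounded $x$,
\begin{equation}\label{e:high}
v_n^\Rt(a,x)=nr_a+\cO(\delta),\qquad v_n^\Mf(a,x)=\text{const}+\cO(\delta).
\end{equation}
Assume this for $n=j$.
Then $J_j(z)=v_j(a,x)+\cO(\delta^3)$ on $[0,2]$.
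Since $P_a\le-1/3$ for $z\ge1$, the payoff $u^\Rt$ decreases on $[1,1+\delta^3]$ and is below $-1/(4\delta)$ afterwards.
On $[0,1]$,
\begin{equation}\label{e:Omega}
\partial_zu^\Rt=m_0'(z)\,(\Omega(z)-\omega),\qquad\text{where }\ \Omega=P_a+\partial_zJ_j^\Rt/m_0' .
\end{equation}
Here $\Omega=P_a+\cO(\delta^3)$ is strictly decreasing and negative at $1$.
So the reply is unique, and at the reply the manufacturer receives
\[
\Omega(z)m_0(z)+J_j^\Mf(z)=(1-az/2)m_0(z)+\text{const}+\cO(\delta).
\]
She induces $z=z_a+\cO(\delta)$ with a markup in $(0,1)$, which is feasible.
The retailer's current profit is $r_a+\cO(\delta)$, and \eqref{e:high} follows for $n=j+1$.

From now on $a=2$, and we write $P=P_2$ and $v_n(x)=v_n(2,x)$.
Put $L_n(x)=5n+\delta(\rho(x)-5nx)$.
On suitable ranges of $x$ we will prove
\begin{equation}\label{e:hyp}
v_n^\Rt(x)=L_n(x)+\cO(\delta^2),\qquad v_n^\Mf(x)=\cO(1).
\end{equation}

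\step{Step 3: One period left.}
Let $x\in[3,75]$.
The manufacturer maximizes $P(z)m(z)$, which is below $2.4$ on $[0,1]$ and negative for $z\ge2$.
On the second piece of $m$, \eqref{e:E1} gives
\[
P(1+\delta^2\sigma)\,m(1+\delta^2\sigma)=x+\delta\bigl[x\nu(\sigma)-\sigma-x^2+\cO(\delta)\bigr].
\]
On the two adjacent gaps, monotonicity of $P$ and $m$ bounds the product by this expression at $\sigma=0$ and at $\sigma=5N$, respectively.
So the optimum is unique, with $\sigma=\rho(x)+\cO(\delta)$.
The retailer earns
\[
-\int_0^zm\,dP=\frac{5+\delta\sigma}{1+\delta x}+\cO(\delta^2).
\]
Thus \eqref{e:hyp} holds for $n=1$, with $v_1^\Mf(x)=x+\cO(\delta)$.

\step{Step 4: The retailer's options.}
Let $j+1\in\{2,3\}$ periods remain, let $x\le50$, and assume \eqref{e:hyp} for $n=j$ on $[x,x+25]$.
Rescale the markup as
\[
\tau=Q\omega,\qquad \eta=\delta^2\omega,\qquad\text{and put}\quad \tau_0=Q\,P(1)=x+\cO(\delta).
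\]
For bounded $\tau$ we have $\eta=O(\delta^3)$.
Call an order \emph{small} if $z<2$ and \emph{large} otherwise.

Consider a large order $z=s/\delta^2$ with $s\le21$.
In $\int_0^z(P-P(1))\,dm$, the first piece of $m$ contributes $5-5\delta x+\cO(\delta^2)$.
The second piece and the adjacent gaps contribute $\cO(\delta^2)$.
By \eqref{e:E2}, the third piece contributes $-\delta C(s)+\cO(\delta^2)$.
By \eqref{e:E2} and \eqref{e:high},
\[
J_j^\Rt=L_j(x+s)-2\delta sj(5-r_3)+\cO(\delta^2).
\]
Adding these terms, we obtain
\begin{align}
u^\Rt&=L_{j+1}(x)+\tau_0-\tau+\delta\bigl[\Phi_j(x,s)-\eta\chi(s)+\cO(\delta)\bigr],\label{e:uR}\\
u^\Mf&=\tau+\delta\eta\chi(s)+v_j^\Mf(x+s)+\cO(\delta).\label{e:uM}
\end{align}
The remainders are functions of $(x,s)$ alone, and these formulas use \eqref{e:hyp} only at $x+s$.
For $s\in[21,25]$, the current profit is at most its value at $s=21$.
The bracket in \eqref{e:uR} is then replaced by a quantity at most $\rho(75)-C(21)+O(\delta)<0$.
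So for bounded $\tau$ these orders are never the best large ones.

For small orders, let $\tau=\tau_0+\delta\beta$, with $\beta$ in a compact subset of $(0,\infty)$.
Then $\omega=P(1)+\delta^2\beta+\cO(\delta^3)$, and $J_j^\Rt=v_j^\Rt(x)+\cO(\delta^3)$ on $[0,2]$.
So $u^\Rt$ decreases on $[1,1+\delta^3]$, and on $[1+\delta^3,2]$ it is at least $\delta\beta/2$ below its value at $1$.
By \eqref{e:Omega}, the best small order is $z=1-\delta^2\beta+\cO(\delta^3)$, and it yields
\begin{equation}\label{e:small}
u^\Rt=L_{j+1}(x)+\cO(\delta^2).
\end{equation}

Since $\max_s\Phi_j>0$, comparing \eqref{e:uR} with \eqref{e:small} gives a cutoff $\bar\tau=x+O(\delta)$ at which the best small and large orders tie.
Best replies decrease with the price.
Hence all replies are large for $\tau<\bar\tau$, and all have $z<1$ for $\tau>\bar\tau$.
By \eqref{e:Omega}, a reply with $z<1$ gives the manufacturer
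\begin{equation}\label{e:low}
u^\Mf\le2.4+v_j^\Mf(x).
\end{equation}

Call a large order \emph{short} if $s\le2$, and \emph{long} otherwise.
For $\eta$ near $0$, the best short order is unique, and its $s$ is an $\cO(1)$ function of $(x,\eta)$.
It equals $s_j(x)+O(\delta)$ when $\tau$ is bounded.
For $j=1$ and $(x,\eta)$ near $(4,0)$, the best long order is likewise unique and $\cO(1)$, with $s$ near $20$.
Since $d\eta/d\tau=O(\delta^3)$, \eqref{e:uM} shows that along either branch
\begin{equation}\label{e:incr}
du^\Mf/d\tau=1+O(\delta^3)>0 .
\end{equation}

For $j=1$, let $\delta\Delta(x,\eta)$ be the retailer's gain from the best long order over the best short one.
Near $(4,0)$ we have $\Delta=\cO(1)$, and $\Delta(4,0)=O(\delta)$.
By the envelope theorem, the partial derivatives of $\Delta$ are close to $\rho'(24)-\rho'(5)<0$ and $\chi(1)-\chi(20)<0$.
Define $x^*=4+O(\delta)$ by $\Delta(x^*,0)=0$.
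The equation $\Delta=0$ defines a function $\hat\eta(x)=\cO(1)$ with $\hat\eta(x^*)=0$ and $\hat\eta'\le-\kappa$, for a constant $\kappa>0$.
For $x$ near $4$ and bounded $\tau$, the long order is strictly better if and only if $\tau<\hat\tau(x):=Q\hat\eta(x)/\delta^2$.

\step{Step 5: To the right of $x^*$.}
Let $j=1$ and $x\in(x^*,50]$.
At every $\tau\in[0,\bar\tau]$, the best large order is short.
This follows from $\Delta<0$ in a fixed neighborhood of $4$, and from \eqref{e:short} and compactness outside it.
By \eqref{e:incr}, the manufacturer's payoff increases on $[0,\bar\tau]$ to
\begin{equation}\label{e:top}
x+v_j^\Mf(x+s_j(x))+O(\delta),
\end{equation}
which exceeds the bound \eqref{e:low}.
So $\bar\tau$ and the short order are played with probability one.

The equation for the cutoff reads $\gamma_j(x)-\beta+\cO(\delta)=0$, so $\beta=\gamma_j(x)+\cO(\delta)$.
Now \eqref{e:uM} and \eqref{e:small} give \eqref{e:hyp} for $n=2$ on $(x^*,50]$, with
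\begin{equation}\label{e:v2M}
v_2^\Mf(x)=2x+s_1(x)+O(\delta),\qquad 0<s_1(x)\le1+O(\delta).
\end{equation}

Repeat the argument for $j=2$ and $x\in(x^*,25]$.
The best large order is short by \eqref{e:short} and continuity at $x=4$.
By \eqref{e:v2M}, the payoff \eqref{e:top} is at least $3+v_2^\Mf(x)-O(\delta)$, which again exceeds \eqref{e:low}.
Hence \eqref{e:hyp} holds for $n=3$ on $(x^*,25]$.

\step{Step 6: Two periods left, to the left of $x^*$.}
Put $x_0=x^*-\delta^2/10$, and let $x\in[x_0,x^*]$.
Up to $O(\delta)$, a long reply gives the payoffs $(14-\tau,\,24+\tau)$.
A short reply gives the manufacturer $5+\tau\le9$, and a small one gives her at most $6.4$.
For $x<x^*$, \eqref{e:incr} therefore shows that the outcome is $\tau=\min\{\hat\tau,\bar\tau\}$ with the long order.
In particular, $v_2^\Rt(x)\ge10-O(\delta)$.

Let $H=14+O(\delta)$ be the retailer's optimal payoff at $x^*$ when $\omega=0$.
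At $x=x^*-\delta^2d$ with $0<d\le1/10$, his value is at most $H+O(\delta^2d)-\tau$, and $\tau\ge\min\{\kappa d/\delta,3\}\ge10d$.
Also $\tau\to0$ as $d\to0$.
Hence
\begin{equation}\label{e:spike}
v_2^\Rt(x^*-\delta^2d)\le H-9d,\qquad \lim_{x\uparrow x^*}v_2^\Rt(x)=H .
\end{equation}
At $x^*$ itself, $v_2^\Rt(x^*)\le H$, with equality only if $\omega=0$ almost surely.
Moreover $v_2^\Mf(x^*)\ge9-O(\delta)$, since the manufacturer can choose $\tau$ just below $\bar\tau$.

\step{Step 7: The values at $x^*$.}
Let three periods remain, let $x\in[x_0,x^*]$, and put $z^*=(x^*-x)/\delta^2\le1/10$.
By Step~5, every $z>z^*$ has $J_2^\Rt(z)=10+O(\delta)$.

Consider the price $w=p$, at which the retailer's current profit is nonpositive.
Orders above $z^*$ give him at most $10+O(\delta)$.
On $[0,z^*]$ his current profit has slope at least $-1$, and $\Gb$ and the uncensored term have slopes $O(\delta^3)$.
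Suppose that $z^*>0$.
By \eqref{e:spike}, his payoff at each $z<z^*$ is strictly below its limit as $z\uparrow z^*$, and this limit exceeds $13$.
A best reply exists, so we must have
\begin{equation}\label{e:H}
v_2^\Rt(x^*)=H .
\end{equation}
It follows that $z^*$ is the only best reply to $w=p$, also when $z^*=0$.

Next we show that, at any price,
\begin{equation}\label{e:20}
\text{a best reply }z>z^*\text{ gives the manufacturer at most }20+O(\delta).
\end{equation}
Ordering nothing gives the retailer at least $10-O(\delta)$.
Hence
\[
\omega m(z)\le\int_0^zP\,dm+O(\delta)\le5+P(1)m(2)+O(\delta)=9+O(\delta).
\]
If the order is large, then $\tau$ is bounded and $x+s>x^*$.
So \eqref{e:uR} applies with $j=2$, and \eqref{e:short} gives $s\le1+O(\delta)$.
For small and large orders alike, \eqref{e:v2M} yields $J_2^\Mf\le11+O(\delta)$.
This proves \eqref{e:20}.

We now claim that
\begin{equation}\label{e:24}
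v_2^\Mf(x^*)\ge24-O(\delta).
\end{equation}
In a pure equilibrium, \eqref{e:H} forces $\omega=0$ at $x^*$ with two periods left.
The short reply would give the manufacturer $5+O(\delta)$, less than she can secure.
So the reply is long, and \eqref{e:24} holds.

For mixed equilibria with $\overline w\ge2p$, consider three periods left and $x=x^*-\delta^4$, so that $z^*=\delta^2$.
On $[x,x^*)$ we have $\hat\tau=O(\delta)<\bar\tau$.
By Step~6, \eqref{e:uR}, and \eqref{e:uM}, $v_2$ extends from this interval to a smooth function $\tilde v$ on $[x,x^*]$ with
\[
\tilde v^\Rt=-\hat\tau+\cO(1),\qquad \tilde v^\Mf=\hat\tau+\cO(1),\qquad \tilde v(x^*)=(H,\,24+O(\delta)).
\]
Let $\tilde J$ be $J_2$ computed with $\tilde v$, and put $U(z)=\int_0^zP\,dm+\tilde J^\Rt(z)$.
By \eqref{e:H}, $u^\Rt=U-\omega m_0$ on all of $[0,z^*]$.

On this interval, $U'$ lies between two positive multiples of $1/\delta$, while $U''=O(1)$ and $(U+\tilde J^\Mf)'=6+O(\delta)$.
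Since $m_0''=12$, the function $\Omega=U'/m_0'$ is strictly decreasing, with $\Omega'=O(1/\delta)$.
Its values lie in $(p-c,\,2p-c)$, so they are feasible markups.
At these markups, orders above $z^*$ give the retailer at most $10+O(\delta)<U(0)$.
Thus each $z\in[0,z^*]$ is the only best reply to $\Omega(z)$.

The function $Y=\Omega m_0+\tilde J^\Mf$ satisfies
\[
Y'=(U+\tilde J^\Mf)'+\Omega'm_0=6+O(\delta)>0 .
\]
By inducing orders $z\uparrow z^*$, the manufacturer secures a value of at least $Y(z^*)=24+O(\delta)$.
A best reply $z<z^*$ gives her $Y(z)<Y(z^*)$, and by \eqref{e:20} a best reply $z>z^*$ also gives her less than $Y(z^*)$.
The reply $z^*$ requires $\omega\le\Omega(z^*)$, so it gives her at most
\[
Y(z^*)+\Gb(z^*)\bigl(v_2^\Mf(x^*)-\tilde v^\Mf(x^*)\bigr).
\]
Her value is an average of such payoffs.
Therefore $v_2^\Mf(x^*)\ge\tilde v^\Mf(x^*)$, which proves \eqref{e:24}.

\step{Step 8: The contradiction.}
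With three periods left and $x\in[x_0,x^*]$, the price $p$ gives the manufacturer at least $24-O(\delta)$, by \eqref{e:24}.
By \eqref{e:20}, every optimal price must then have a best reply $z\le z^*$.
Since $m_0(1/10)=0.66$ and $v_2^\Rt\le H$ on $[x_0,x^*]$,
\[
v_3^\Rt(x)\le0.66+H+O(\delta)\le14.7\qquad\text{for }x\in[x_0,x^*].
\]
By Step~5, however, $v_3^\Rt=15+\cO(\delta)$ on $(x^*,25]$.

Finally, let four periods remain, with $x=x_0$ and $w=p$.
Orders $z\le1/10$ give the retailer at most $14.7+O(\delta)$.
Orders $z\ge1+\delta^3$ give him less than $-1/(2\delta)$.
On $(1/10,\,1+\delta^3]$,
\[
\partial_zu^\Rt=(P(z)-P(0))\,m'(z)+O(\delta^3)<0,
\]
and
\[
\lim_{z\downarrow1/10}u^\Rt=15-\int_0^{1/10}z\,dm_0+O(\delta)=14.966+O(\delta).
\]
For small $\delta$, this limit is the supremum of $u^\Rt$, and it is not attained.
This contradicts condition (i) of Definition~\ref{d:eq}.
\end{proof}

\subsection{The Game with Shocks}

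\begin{proof}[Proof of Theorem~\ref{t:shocks}]
In the definitions of $n$-boundedness and of $\overline q$, replace $p$ by the largest possible retail price.
Suppose that all SPE have the same values $V_{t+1}$, given by a continuous $(T-t)$-bounded function of the belief.
This holds for $t=T$.
By Lemma~\ref{l:cont}, the expected continuation value $J(\xi,q)$ is continuous.
Fix $\xi$.
The payoffs in period $t$ are
\[
u^\Rt=p\Lambda(q)-wq+J^\Rt(\xi,q),\qquad u^\Mf=(w-c)q+J^\Mf(\xi,q),
\]
where $\Lambda(q)=\int_0^q\Gb(y\mid\xi)\,dy$ is strictly increasing and strictly concave.

\step{The retail price.}
The function $U(p,w)=\max_{0\le q\le\overline q}u^\Rt$ is convex on $\R^2$, and each best reply $q$ gives a subgradient $(\Lambda(q),-q)$.
Three distinct best replies give three noncollinear subgradients, so that $\partial U(p,w)$ has nonempty interior.
By monotonicity of the subdifferential, these interiors are disjoint for distinct points $(p,w)$.
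Hence there are only countably many such points.
Moreover, $U(\cdot,\underline w)$ and $U(\cdot,\overline w)$ are differentiable outside a countable set.

So for all but countably many $p$, every price has at most two best replies, and each endpoint of $W$ has exactly one.
Fix such a $p$, and let $\Gamma$ be the compact set of pairs $(w,q)$ with $w\in W$ and $q$ a best reply.
Best replies decrease with $w$, have a closed graph, and are unique except at countably many prices.
When there are two, the larger is the limit of replies from the left, and the smaller is the limit from the right.
Hence the pairs with a unique reply are dense in $\Gamma$.
Under any tie-breaking, the manufacturer's equilibrium payoff is therefore $\max_\Gamma u^\Mf$.

\step{The cost.}
The set $\Gamma$ does not depend on the current cost $c$.
So $\max_\Gamma u^\Mf$ is convex in $c$, and each maximizer gives a subgradient $-q$.
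For all but countably many $c$, all maximizers have the same $q$.
They then have the same $wq$, and hence the same payoff vector.
Call such a draw $(p,c)$ \emph{generic for $\xi$}.
By Fubini's theorem, any Borel set of nongeneric draws has probability zero.
This proves the uniqueness statements in period $t$.

\step{Existence and continuity.}
By Theorem~\ref{t:BP}, select a maximizer of $u^\Mf$ on $\Gamma$ as a Borel function of $(\xi,p,c)$, and any Borel best reply at the other prices.
These Markov actions satisfy (i) and (ii) of Definition~\ref{d:eq}.

Let $\xi_j\to\xi$, and let $(p,c)$ be generic for $\xi$.
Every cluster point of the outcomes selected at $\xi_j$ lies in $\Gamma$.
If $w$ has a unique reply at $\xi$, the replies to $w$ at $\xi_j$ converge to it.
By density, every cluster point therefore maximizes $u^\Mf$ on $\Gamma$.
So the selected payoffs at $\xi_j$ converge to those at $\xi$.
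By dominated convergence, their expectation $V_t$ over the draw is continuous.
It is $(T-t+1)$-bounded as in Lemma~\ref{l:period}, which completes the induction.
\end{proof}

\section{List of Symbols}

\begin{tabular}{@{}p{.17\textwidth}p{.78\textwidth}@{}}
$a,\ b$ & shape and rate of a gamma belief\\
$c,\ p,\ w,\ q$ & production cost, retail price, wholesale price, order\\
$E_t(a)$ & rates at which play may depend on history\\
$\cE_t,\ \cN$ & sets of promised payoffs and of expected continuation payoffs\\
$g,\ \Gb,\ \mu$ & predictive density, survival function, and mean\\
$\ell,\ m$ & function defining a newsvendor model, and its inverse\\
$V_t,\ v_n$ & values in period $t$, and with $n$ periods left\\
$x,\ z,\ \omega$ & rescaled rate, transformed order, and markup in the counterexample\\
$\xi,\ X$ & a belief, and the space of beliefs
\end{tabular}

\end{document}
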